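\documentclass[11pt]{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\X}{\mathfrak X}
\newcommand{\N}{\mathbb N}
\newcommand{\A}{\mathcal A}
\newcommand{\e}{\varepsilon}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\KL}{\operatorname{KL}}

\begin{document}

\title[A diagonal-plus-compact weak Hilbert space]{A weak Hilbert space whose block subspaces have the diagonal-plus-compact property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct a weak Hilbert space with an unconditional basis such that every bounded operator from a block subspace into the space is a diagonal operator plus a compact one. On an arbitrary subspace, all strictly singular operators are compact and the Calkin algebra is a function algebra. Over the reals, no subspace is isomorphic to a proper subspace of itself. We also show that the diagonal decomposition cannot hold on all subspaces of any space with an unconditional basis, even with strictly singular remainders.
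\end{abstract}

\maketitle

\section{Introduction}

A Banach space $X$ is \emph{weak Hilbert} if there are $\delta,C>0$ such that each finite dimensional $E\subset X$ has a subspace of dimension at least $\delta\dim E$ which is $C$-isomorphic to a Euclidean space and $C$-complemented in $X$. This class is stable under passing to subspaces and duals, and its members are superreflexive and have the approximation property; see \cite{Pi}.

Despite this regularity, a weak Hilbert space may have very few operators. Following the work of Gowers and Maurey \cite{G,GM2}, Argyros, Beanland and Raikoftsalis \cite{ABR} built a weak Hilbert space $\X_{wh}$ with an unconditional basis such that every operator on a block subspace is diagonal plus strictly singular. Hence no block subspace of $\X_{wh}$ is isomorphic to a proper subspace of itself. They asked whether these two conclusions hold for arbitrary subspaces \cite[Problem 3]{ABR}.

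We replace strictly singular remainders by compact ones, and determine how far the two conclusions extend beyond block subspaces. Throughout, operators are bounded and linear, subspaces are closed and infinite dimensional, and scalars are real or complex.

\begin{thm}\label{main}
There is a weak Hilbert space $\X$ with a $1$-unconditional basis which has the following properties.
\begin{enumerate}
\item If $Y$ is spanned by disjointly supported vectors, in particular if $Y$ is a block subspace, then every operator $Y\to\X$ has the form $D|_Y+K$, with $D$ diagonal on $\X$ and $K$ compact.
\item For every subspace $Z$, each strictly singular operator $Z\to\X$ is compact.
\item For every subspace $Z$, the algebra $\mathcal L(Z)/\mathcal K(Z)$ is isomorphic to a closed subalgebra of some $C(\Omega)$, and in the real case to all of $C(\Omega)$.
\item If a subspace $Z$ has an unconditional basis, then every operator on $Z$ is a compact perturbation of an operator which is diagonal for that basis, and $Z$ is not isomorphic to a proper subspace of itself.
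\item In the real case, no subspace of $\X$ is isomorphic to a proper subspace of itself.
\item $\X$ has no quasi minimal subspace; that is, every subspace contains two totally incomparable subspaces.
\end{enumerate}
\end{thm}

One would like to have (1) for all subspaces, and (5) for complex scalars. Both are impossible, in any space.

\begin{thm}\label{sharp}
Let $X$ be a Banach space with an unconditional basis.
\begin{enumerate}
\item[(a)] There are a subspace $Z$ and a projection $P$ on $Z$ such that, for every diagonal operator $D$ on $X$, the operator $P-D|_Z:Z\to X$ fails to be strictly singular.
\item[(b)] If $X$ is complex, it has a subspace isomorphic to one of its own hyperplanes.
\end{enumerate}
\end{thm}

Together with Remark \ref{wh}, this answers both parts of \cite[Problem 3]{ABR}.

For the unconditional space of Gowers, an operator on a subspace which is not diagonal plus strictly singular was found by Manoussakis and Pelczar-Barwacz \cite{MP}, in answer to a question of Gowers. Theorem \ref{sharp}(a) shows that no other space avoids this. Wu \cite{Wu}, building on \cite{MP}, proved that $\mathcal L(Z)$ is commutative modulo strictly singular operators when $Z$ is a subspace of a space tight by support. As for compact remainders, many asymptotic $\ell_p$ spaces of mixed Tsirelson type are known to have strictly singular non-compact operators on a subspace \cite{B,PB}. Wang and Zhu \cite{WZ} recently constructed a reflexive space in which every operator from a subspace into the space is scalar plus compact. That space is hereditarily indecomposable, so it contains no unconditional basic sequence.

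We shall use the same criterion as \cite{ABR}. A space with a basis is weak Hilbert if, for some $C$ and all $m$, any $m$ normalized disjointly supported vectors supported in $[m,\infty)$ are $C$-equivalent to the unit vector basis of $\ell_2^m$ (\cite{NT}; see also \cite{ACK}).

\section{Description of $\X$}

For $x\in c_{00}$ and $E\subset\N$, we write $Ex$ for the restriction of $x$ to $E$. We write $E<F$ if $\max E<\min F$, and we order vectors by their supports. Products and quotients of vectors are coordinatewise. Everything in Theorem \ref{main} will be deduced from the following statement.

\begin{thm}\label{dom}
Let $(u_n)$ and $(v_n)$ be bounded sequences of finitely supported vectors in $\X$ with $\inf\|v_n\|>0$. Suppose that $\supp u_n\cap\supp v_n=\emptyset$ and that the sets $\supp u_n\cup\supp v_n$ are successive. Then for every $\e>0$ there is $(c_n)\in c_{00}$ with
\[\Big\|\sum c_nu_n\Big\|\le\e,\qquad \Big\|\sum c_nv_n\Big\|=1.\]
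\end{thm}

The square of the norm of $\X$ is built from two operations,
\[\tfrac14\sum_j\|\alpha_jx\|^2\qquad\text{and}\qquad
\tfrac12\Big(\|\alpha_0x\|^2+\sum_{j\ge1}|\alpha_jx|_{k_j}^2\Big).\]
The first is the operation of the convexified modified Tsirelson space. In the second, the labels $k_j$ are prescribed by a coding function, as in \cite{MR,GM1}. The seminorm $|x|_k$ is at most $\|x\|$, and it is large only if $x$ is normed by a probability measure close to a family $\A_k$. Closeness is measured by $2^{-k}$ times the relative entropy. This penalty is strong enough to distinguish different labels, and weak enough to keep an almost isometric asymptotic upper $\ell_2$ estimate.

To prove Theorem \ref{dom} we average both sequences three times with the same coefficients. The first two averages produce a prescribed label, and the third follows a coded sequence of sets that cover the $v_n$ involved and avoid the $u_n$. The squared norms are multiplied by roughly at most $\frac14\cdot\frac14\cdot\frac14$ for $u$, and by roughly at least $\frac14\cdot\frac14\cdot\frac12$ for $v$. This fixed gain can be iterated.

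The families $\A_k$ are a variant of those of Odell and Schlumprecht \cite{OS}. The idea of combining such families with a coding to rule out domination, using one measure to control both sequences, appears in \cite{WZ}. Describing a lattice through a function on probability measures goes back to the factorization of Lozanovskii \cite{Lo} and the indicator functions of Kalton \cite{K}. The new ingredients here are the entropy penalty and the sharp constant in Proposition \ref{basic}.

\section{Relative entropy and averages of measures}

A \emph{measure} will mean a finitely supported probability measure on $\N$. If $\rho(\alpha)>0$, then $\rho_\alpha$ denotes $\rho$ conditioned on $\alpha$. Terms with a coefficient of mass zero are omitted from all sums. The relative entropy is
\[\KL(\rho,\pi)=\sum_i\rho(i)\log\frac{\rho(i)}{\pi(i)}\in[0,\infty].\]
We use four standard facts. If $\rho=\sum_sa_s\rho^s$ is a convex combination of measures, then
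\begin{equation}\label{mix}
\sum_sa_s\KL(\rho^s,\pi)=\KL(\rho,\pi)+\sum_sa_s\KL(\rho^s,\rho).
\end{equation}
By the chain rule, for every family of disjoint sets $\alpha$ and every set $G$,
\begin{gather}
\sum_\alpha\rho(\alpha)\KL(\rho_\alpha,\pi_\alpha)\le\KL(\rho,\pi),\label{chain}\\
\rho(G)\log(1/\pi(G))\le\KL(\rho,\pi)+\log2.\label{event}
\end{gather}
Finally, for $b_s\ge0$ and $(a_s)$ ranging over probability vectors,
\begin{equation}\label{gibbs}
\max\sum_sa_s\log(b_s/a_s)=\log\sum_sb_s.
\end{equation}

Put $\e_k=k^{-1}\exp(-4^k)$. The proof of the next proposition is postponed to the last section.

\begin{prop}\label{types}
There are integers $n_1<n_2<\cdots$ and families $\A_k$ of measures with the following properties.
\begin{enumerate}
\item[(i)] If $j\ne k$, $\pi\in\A_j$ and $\pi'\in\A_k$, then there is $G\subset\N$ with $\pi(G)\le\e_j$ and $\pi'(\N\setminus G)\le\e_k$.
\item[(ii)] For all measures $\mu_1<\mu_2<\cdots$ there are finite sets $B_1<B_2<\cdots$, with $|B_s|\to\infty$ and $|B_s|\le\min B_s$, such that the measures $\nu_s=|B_s|^{-1}\sum_{n\in B_s}\mu_n$ satisfy the following. For each $k$, the average of any $n_k$ distinct members of $(\nu_s)_{s\ge k}$ belongs to $\A_k$.
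\end{enumerate}
\end{prop}

\section{The definition of $\X$ and its basic properties}

Fix an injection $\sigma$ from the finite sequences $F_1<\dots<F_i$ of nonempty finite sets into $\N$, such that $\sigma(F_1,\dots,F_i)>\max F_i$. We call $F_1<\dots<F_d$ a \emph{special sequence} if $d\le\min F_1$. Its \emph{labels} are $k_i=\sigma(F_1,\dots,F_{i-1})$ for $2\le i\le d$.

\begin{defn}
A \emph{splitting} of a nonempty finite set $\alpha$ is a partition into nonempty parts, of one of two kinds.
\begin{enumerate}
\item An \emph{ordinary} splitting has at most $\min\alpha$ parts. Its weight is $1/4$.
\item A \emph{special} splitting has parts $\alpha_0<\dots<\alpha_l$ with $\alpha_j\subset F_{i_j}$, for some special sequence $(F_i)$ and indices $i_0<\dots<i_l$. Its weight is $1/2$. The parts $\alpha_j$ with $j\ge1$ are \emph{marked} and carry the labels $k(\alpha_j)=k_{i_j}$.
\end{enumerate}
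A \emph{tree} $\tau$ is a finite rooted tree of nonempty finite sets in which terminal nodes are singletons and the immediate successors of any other node form a splitting of it. In addition, each marked node $\alpha$ is assigned a measure $\pi^\alpha\in\A_{k(\alpha)}$. For $i$ in the root, $w_\tau(i)$ is the product of the weights of the splittings leading to the terminal node $\{i\}$.
\end{defn}

For $x\in c_{00}$ and a measure $\rho$ supported in the root of $\tau$, put
\[J_\tau(x,\rho)=\sum_i\rho(i)\log\frac{w_\tau(i)|x(i)|^2}{\rho(i)}
-\sum_{\alpha\text{ marked}}2^{-k(\alpha)}\rho(\alpha)\KL(\rho_\alpha,\pi^\alpha).\]
Let $J(x,\rho)=\sup_\tau J_\tau(x,\rho)$, where $\sup\emptyset=-\infty$, and define
\[\log\|x\|^2=\sup_\rho J(x,\rho),\qquad
\log|x|_k^2=\sup_{\rho}\sup_{\pi\in\A_k}\big(J(x,\rho)-2^{-k}\KL(\rho,\pi)\big).\]
These quantities are homogeneous and increase with $|x|$. By \eqref{gibbs} and the use of one-node trees, $\|x\|_\infty\le\|x\|\le\|x\|_{\ell_2}$. Also $|x|_k\le\|x\|$.

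A tree can be restricted to $\supp\rho$. To do this, intersect all nodes with that set, discard the empty ones, and erase the mark of the first surviving part of each special splitting. This does not decrease $J_\tau(x,\rho)$. We may therefore assume that the root is $\supp\rho$, which lies in $\supp x$ if $J(x,\rho)>-\infty$.

A marked node $\alpha$ with parent $\beta$ satisfies $k(\alpha)>\min\beta$ and $\min\alpha>\min\beta$. Hence, if the root lies in $[Q,\infty)$,
\begin{equation}\label{gen}
\text{the $g$-th marked node on any branch has label at least } Q+g.
\end{equation}

\begin{lem}\label{mixing}
Let $x=x_1+\dots+x_m$ with $x_s\ge0$ and $\supp x\subset[Q,\infty)$, and suppose $J(x,\rho)>-\infty$. Put
\begin{gather*}
a_s=\sum_i\rho(i)\frac{x_s(i)}{x(i)},\qquad \rho^s=\frac{\rho x_s}{a_sx},\\
H=-\sum_sa_s\log a_s,\qquad I=\sum_sa_s\KL(\rho^s,\rho).
\end{gather*}
Then
\[J(x,\rho)\le\sum_sa_sJ(x_s,\rho^s)+2H-(1-2^{-Q})I.\]
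\end{lem}

\begin{proof}
Fix a tree $\tau$ with root $\supp\rho$ and $J_\tau(x,\rho)>-\infty$. We have $\rho=\sum a_s\rho^s$. On $\supp\rho^s$,
\[\frac{x^2}{\rho}=\frac{x_s^2}{\rho^s}\cdot\frac1{a_s^2}\cdot\frac{\rho}{\rho^s}.\]
So the first sum in $J_\tau(x,\rho)$ equals the $(a_s)$-average of the corresponding sums for $(x_s,\rho^s)$, plus $2H-I$. For a marked node $\alpha$, \eqref{mix} gives
\[\rho(\alpha)\KL(\rho_\alpha,\pi^\alpha)=\sum_sa_s\rho^s(\alpha)\KL(\rho^s_\alpha,\pi^\alpha)-I_\alpha,\]
where $I_\alpha=\sum_sa_s\rho^s(\alpha)\KL(\rho^s_\alpha,\rho_\alpha)$. The nodes which are $g$-th among the marked nodes of their branches are pairwise disjoint. By \eqref{chain}, their $I_\alpha$ add up to at most $I$. By \eqref{gen},
\[\sum_\alpha2^{-k(\alpha)}I_\alpha\le\sum_{g\ge1}2^{-Q-g}I=2^{-Q}I.\qedhere\]
\end{proof}

By Lemma \ref{mixing} and \eqref{gibbs},
\[J(x,\rho)\le2\sum_sa_s\log(\|x_s\|/a_s)\le2\log\sum_s\|x_s\|.\]
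Thus $\|\cdot\|$ is a norm. Subtracting $2^{-k}\KL(\rho,\pi)$ and using \eqref{mix} changes the coefficient of $I$ to $-(1-2^{-Q}-2^{-k})\le0$. So the same argument shows that each $|\cdot|_k$ is a seminorm.

\begin{defn}
The space $\X$ is the completion of $(c_{00},\|\cdot\|)$. The unit vectors $(e_i)$ form a normalized $1$-unconditional basis of it.
\end{defn}

Suppose that the root of $\tau$ is split into parts $\alpha_j$ with weight $\theta$. Let $\tau_j$ be the subtree with root $\alpha_j$, the mark of that root being erased, and let $a_j=\rho(\alpha_j)$. Then
\begin{equation}\label{rec}
J_\tau(x,\rho)=\log\theta+\sum_ja_j\big(J_{\tau_j}(x,\rho_{\alpha_j})-P_j-\log a_j\big),
\end{equation}
where $P_j=2^{-k(\alpha_j)}\KL(\rho_{\alpha_j},\pi^{\alpha_j})$ if $\alpha_j$ is marked, and $P_j=0$ otherwise. To an ordinary or a special splitting $S$ we associate the seminorm given, respectively, by
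\[\Phi_S(x)^2=\tfrac14\sum_j\|\alpha_jx\|^2,\qquad
\Phi_S(x)^2=\tfrac12\Big(\|\alpha_0x\|^2+\sum_{j\ge1}|\alpha_jx|^2_{k(\alpha_j)}\Big).\]
Optimizing \eqref{rec} by means of \eqref{gibbs} gives the implicit formula
\begin{equation}\label{impl}
\|x\|=\max\{\|x\|_\infty,\ \sup_S\Phi_S(x)\}.
\end{equation}
Here it suffices to use splittings of subsets of $\supp x$.

\begin{prop}\label{asym}
If $x_1,\dots,x_m$ are disjointly supported in $[m,\infty)$, then
\[\tfrac14\sum_s\|x_s\|^2\le\Big\|\sum_sx_s\Big\|^2\le m^{2^{-m}}\sum_s\|x_s\|^2\le2\sum_s\|x_s\|^2.\]
In particular, $\X$ is a weak Hilbert space.
\end{prop}

\begin{proof}
The lower estimate follows from \eqref{impl}. For disjoint vectors, $I=H\le\log m$ in Lemma \ref{mixing}. Hence
\[J\Big(\sum_sx_s,\rho\Big)\le\sum_sa_s\log(\|x_s\|^2/a_s)+2^{-m}\log m,\]
and \eqref{gibbs} gives the upper estimate.
\end{proof}

For such vectors, and measures $\rho^s$ supported in $\supp x_s$, formula \eqref{rec} also gives
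\begin{equation}\label{low}
J\Big(m^{-1/2}\sum_sx_s,\ \frac1m\sum_s\rho^s\Big)\ge\log\tfrac14+\frac1m\sum_sJ(x_s,\rho^s).
\end{equation}

\begin{lem}\label{control}
There are $C_0$ and $0<\gamma\le1$ with the following property. For every nonzero $u\in c_{00}$ with $\|u\|\le1$ there is a measure $\lambda$ supported in $\supp u$ such that $\|Gu\|^2\le C_0\lambda(G)^\gamma$ for all $G\subset\N$.
\end{lem}

\begin{proof}
The lattice $\X$ is superreflexive, hence $q$-concave for some $2\le q<\infty$ \cite[II, \S1.f]{LT}. So the operator $h\mapsto hu$ from $\ell_\infty(\supp u)$ to $\X$ is $q$-summing, with a bound independent of $u$. Apply Pietsch's domination theorem to $h=1_G$, and put $\gamma=2/q$.
\end{proof}

\section{Significant labels and free sequences}

We first show that a vector is seen by only boundedly many of the seminorms $|\cdot|_k$.

\begin{lem}\label{labels}
For each $0<\eta<1$ there is an integer $R=R(\eta)$ such that the following hold for all $z\in c_{00}$ with $\|z\|\le1$.
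\begin{enumerate}
\item[(i)] If $\supp z\subset[R,\infty)$, then $|z|_k^2>\eta$ for at most $2R$ values of $k$.
\item[(ii)] Suppose that $j\ge R$, $\pi\in\A_j$, and $\|Gz\|^2\le128C_0\pi(G)^\gamma$ for all $G$. Then $|z|_k^2\le\eta$ for all $k\ge R$ with $k\ne j$.
\end{enumerate}
\end{lem}

\begin{proof}
Suppose $|z|_k^2>\eta$. Choose $\rho$ and $\pi_k\in\A_k$ with
\[J(z,\rho)-2^{-k}\KL(\rho,\pi_k)>\log\eta.\]
Since $J(z,\rho)\le0$, we have $\KL(\rho,\pi_k)\le2^k\log(1/\eta)$. We claim that, if $k$ is large in terms of $\eta$, then
\begin{equation}\label{sig}
\pi_k(\N\setminus G)\le k\e_k\quad\Longrightarrow\quad\|Gz\|>\eta/4.
\end{equation}
Indeed, \eqref{event} gives $\rho(\N\setminus G)\le4^{-k}(2^k\log(1/\eta)+\log2)\le1/2$. Lemma \ref{mixing}, applied to the restrictions of $|z|$ to $G$ and to its complement, then gives
\[\log\eta<J(z,\rho)\le\tfrac12\log\|Gz\|^2+\log4.\]

Choose $R>64/\eta^2$ so large that \eqref{sig} holds for $k\ge R$ and that $128C_0\e_R^\gamma<\eta^2/16$. Part (ii) follows from \eqref{sig} and Proposition \ref{types}(i).

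For (i), suppose that $|z|_k^2>\eta$ for $R$ distinct values $k\ge R$. Separate each pair of the corresponding measures $\pi_k$ by Proposition \ref{types}(i), and take intersections. This gives disjoint sets $G_k$ with $\pi_k(\N\setminus G_k)\le R\e_k\le k\e_k$. By \eqref{sig} and Proposition \ref{asym}, $\|z\|^2\ge R\eta^2/64>1$, a contradiction.
\end{proof}

For $x\in c_{00}$ and a block sequence $z=(z_n)$, put
\begin{gather*}
N_M(x)=\sup\Big\{\sum_{l=1}^M\|E_lx\|^2:E_1,\dots,E_M\text{ pairwise disjoint}\Big\},\\
s(z)=\sup_M\limsup_nN_M(z_n).
\end{gather*}
By Proposition \ref{asym}, $\limsup\|z_n\|^2\le s(z)\le4\limsup\|z_n\|^2$.

\begin{defn}
Let $(z_t)$ be a finite or infinite block sequence of nonzero vectors, and let $p_t=\max\supp z_t$. The sequence is \emph{free} if the following hold.
\begin{enumerate}
\item[(F1)] $\|z_t\|\le1$ for all $t$, and $N_{p_{t-1}^2}(z_t)\le1$ for $t\ge2$.
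\item[(F2)] Let $t<a<b$. Let $(F_i)$ be a special sequence of length at most $p_t$, and let $2\le i<i'$ be indices whose labels $k_i,k_{i'}$ both exceed $\min\supp z_{t+1}$. Then
\[\min\{|F_iz_a|^2_{k_i},\ |F_{i'}z_b|^2_{k_{i'}}\}\le p_t^{-3}.\]
\end{enumerate}
\end{defn}

Subsequences of free sequences are free.

\begin{lem}\label{free}
Every block sequence $z$ of nonzero vectors with $s(z)<1$ has an infinite free subsequence.
\end{lem}

\begin{proof}
Discard finitely many terms, so that all norms are at most $1$ and all supports lie in $[2,\infty)$. We select the terms one at a time from a decreasing sequence of infinite sets of candidates. Let the last selected term have support ending at $p$. Put
\[R=R(p^{-3}),\qquad \Sigma_n=\{k:|z_n|_k^2>p^{-3}\}.\]
For large $n$ we have $|\Sigma_n|\le2R$ and $N_{p^2}(z_n)\le1$. By the $\Delta$-system lemma, we may pass to infinitely many such candidates for which $\Sigma_a\cap\Sigma_b$ is a fixed set $\Sigma$ whenever $a\ne b$. We may also assume that their supports lie beyond $\Sigma$.

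Join two candidates $a<b$ if some special sequence of length at most $p$ has indices $i<i'$ with $k_i\in\Sigma_a\setminus\Sigma$ and $k_{i'}\in\Sigma_b$. Since $\sigma$ is injective, $k_{i'}$ determines all the earlier labels. The sets $\Sigma_a\setminus\Sigma$ are disjoint, so each $b$ is joined to at most $2Rp$ earlier candidates. By Ramsey's theorem there is an infinite set of candidates of which no two are joined. Choose all further terms from this set. This secures (F1) for the next term, and (F2) with $t$ the index of the last selected term.
\end{proof}

\section{The basic evaluation}

\begin{prop}\label{basic}
There are numbers $\kappa_m\to0$ with the following property. If $(z_t)_{t=1}^m$ is free and supported in $[m,\infty)$, then $x=m^{-1/2}\sum_tz_t$ satisfies
\[N_M(x)\le\tfrac14+\kappa_m\qquad\text{for all }M\le m^{1/4}.\]
\end{prop}

\begin{proof}
We may assume $m\ge3$. Put $\delta=8m^{-1/2}$. We claim that every $E\subset\N$ satisfies one of the following.
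\begin{enumerate}
\item[(A)] There are disjoint sets $E_l\subset E$ with $\|Ex\|^2\le\frac14\sum_l\|E_lx\|^2+\delta$. None of them meets $\supp z_1$, and at most $p_{t-1}$ of them meet $\supp z_t$ for $t\ge2$.
\item[(B)] There are disjoint $E',E''\subset E$ with $\|Ex\|^2\le\frac12(\|E'x\|^2+\|E''x\|^2)+\delta$.
\end{enumerate}

If $\|Ex\|=\|Ex\|_\infty$, then (A) holds with the empty family. Otherwise, by \eqref{impl}, there is a splitting $S$ of a set $\alpha\subset E\cap\supp x$ with $\|Ex\|^2\le\Phi_S(x)^2+1/m$. Let $t$ be such that $\min\alpha\in\supp z_t$. Since $\|x\|^2\le2$ and $\Phi_S\le\|\cdot\|$, deleting at most two of the summands of $x$ changes $\Phi_S(x)^2$ by at most $6m^{-1/2}$.

If $S$ is ordinary, it has at most $p_t$ parts. Deleting $z_t$ gives (A), the sets $E_l$ being the intersections of the parts with $(p_t,\infty)$.

Suppose $S$ is special. Its special sequence has length at most $\min\alpha\le p_t$. If $\alpha\subset\supp z_t$, deleting $z_t$ gives (B) with empty sets. Otherwise let $E'$ be the first part which meets $(p_t,\infty)$. All later parts have labels greater than $\min\supp z_{t+1}$. For a later part $\beta$ and $a>t$, call the pair $(\beta,a)$ \emph{large} if $|\beta z_a|^2_{k(\beta)}>p_t^{-3}$.

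Both the parts and the vectors $z_a$ are successive. Hence, by (F2), no two large pairs differ in both coordinates. So all large pairs have the same first coordinate, or all have the same second coordinate. In the first case let $E''$ be the common part. In the second case let $E''=\emptyset$ and delete the common vector. In both cases delete $z_t$, and call the resulting vector $x'$.

The parts preceding $E'$ do not meet $\supp x'$. For each part $\beta\ne E''$ following $E'$, the triangle inequality gives $|\beta x'|^2_{k(\beta)}\le mp_t^{-3}$. There are at most $p_t$ such parts and $p_t\ge m$, so together they contribute at most $1/m$. This proves (B), and the claim.

In case (B), apply the claim once more to $E'$ and to $E''$. In all cases we obtain disjoint sets $E_l\subset E$ with
\[\|Ex\|^2\le\tfrac14\sum_l\|E_lx\|^2+2\delta.\]
At most $4$ of them meet $\supp z_1$, and at most $2p_{t-1}$ meet $\supp z_t$ for $t\ge2$. Do this for $M$ disjoint sets $E$, and apply the upper estimate of Proposition \ref{asym} to each $E_lx$. Since $2Mp_{t-1}\le p_{t-1}^2$, condition (F1) yields
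\begin{align*}
N_M(x)&\le\frac{m^{2^{-m}}}{4m}\Big(N_{4M}(z_1)+\sum_{t\ge2}N_{p_{t-1}^2}(z_t)\Big)+2M\delta\\
&\le\tfrac14m^{2^{-m}}(1+4m^{-3/4})+16m^{-1/4}.\qedhere
\end{align*}
\end{proof}

A \emph{pair} will mean two sequences $u=(u_n)$ and $v=(v_n)$ of nonzero vectors with supports as in Theorem \ref{dom}. A \emph{blocking} of it is a pair of the form
\[u'_m=\sum_{n\in I_m}c_nu_n,\qquad v'_m=\sum_{n\in I_m}c_nv_n,\]
with $I_1<I_2<\cdots$ finite and $c_n>0$.

\begin{prop}\label{gain}
Let $(u,v)$ be a pair with $s(u)<1$ and $\|v_n\|^2>b>0$ for all $n$. Then it has a blocking $(u',v')$ with $s(u')<1$ and $\|v'_m\|^2>\frac32b$ for all $m$.
\end{prop}

\begin{proof}
Put $\e=10^{-3}$. By Lemma \ref{free} we may assume that $u$ is free. Let $\lambda_n$ be the measure given for $u_n$ by Lemma \ref{control}, and choose $\rho_n$ with $J(v_n,\rho_n)>\log b$. Apply Proposition \ref{types}(ii) to $\mu_n=(\lambda_n+\rho_n)/2$.

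\emph{The first average.} Put
\[y_s=|B_s|^{-1/2}\sum_{n\in B_s}u_n,\qquad y'_s=|B_s|^{-1/2}\sum_{n\in B_s}v_n.\]
Proposition \ref{basic} gives $s(y)\le1/4$. So there is an infinite set $L$ such that $((\frac14+\e)^{-1/2}y_s)_{s\in L}$ is free.

\emph{The second average.} Given $k$, take $B\subset L$ with $|B|=n_k\le\min B$, as far out as we wish. Put
\[U=n_k^{-1/2}\sum_{s\in B}y_s,\qquad V=n_k^{-1/2}\sum_{s\in B}y'_s,\qquad\pi=n_k^{-1}\sum_{s\in B}\nu_s\in\A_k.\]
We say that $(U,V)$ has \emph{type} $k$. For all sufficiently large $k$,
\begin{gather}
N_M(U)\le\tfrac1{16}+\e\quad\text{for }M\le n_k^{1/4},\label{U1}\\
\|GU\|^2\le8C_0\pi(G)^\gamma\quad\text{for all }G,\label{U2}\\
|V|_k^2\ge(1-\e)b/16.\label{V}
\end{gather}
Indeed, \eqref{U1} follows from Proposition \ref{basic}. For \eqref{U2}, use the upper estimate of Proposition \ref{asym} twice, the inequality $\lambda_n\le2\mu_n$, and the concavity of $t^\gamma$. For \eqref{V}, let $\rho$ be the corresponding double average of the $\rho_n$. Two applications of \eqref{low} give $J(V,\rho)>\log(b/16)$. Also $\rho\le2\pi$, so $\KL(\rho,\pi)\le\log2$.

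\emph{The third average.} Given $m$, we choose $(U_i,V_i)$ of type $k_i$ for $i\le m$. Start with a large $k_1$, and with $(U_1,V_1)$ supported beyond $m$ and as far out as we wish. Having chosen $(U_i,V_i)$, put $p_i=\max\supp U_i$. Take an integer $r_i$ beyond the supports of $U_i$ and $V_i$, with
\[r_i\ge\max\{k_1,\ p_i^8,\ R(p_i^{-3})\}.\]
Put $F_i=\supp V_i\cup\{r_i\}$ and $k_{i+1}=\sigma(F_1,\dots,F_i)>r_i$. If $i<m$, choose $(U_{i+1},V_{i+1})$ of type $k_{i+1}$ and supported beyond $r_i$. Then $(F_i)_{i=1}^m$ is a special sequence. By \eqref{impl} and \eqref{V},
\begin{equation}\label{V3}
\Big\|m^{-1/2}\sum_iV_i\Big\|^2\ge(1-\e)b/32.
\end{equation}

We show that the vectors $z_i=(\frac1{16}+\e)^{-1/2}U_i$ form a free sequence. Condition (F1) follows from \eqref{U1}, since $n_{k_{i+1}}\ge k_{i+1}>p_i^8$. Suppose that (F2) fails for indices $t<a<a'$, a special sequence $(F'_l)$ with labels $k'_l$, and positions $l<l'$. The numbers $k_a,k_{a'},k'_l,k'_{l'}$ all exceed $r_t\ge R(p_t^{-3})$. So \eqref{U2} and Lemma \ref{labels}(ii) force $k'_l=k_a$ and $k'_{l'}=k_{a'}$. Since $\sigma$ is injective, the first equality gives $l=a$, and the second gives $F'_a=F_a$. But then $F'_lz_a=F_az_a=0$, a contradiction.

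Proposition \ref{basic} now gives
\begin{equation}\label{U3}
N_M\Big(m^{-1/2}\sum_iU_i\Big)\le(\tfrac1{16}+\e)(\tfrac14+\kappa_m)\quad\text{for }M\le m^{1/4}.
\end{equation}
Carry out the third step for $m=1,2,\dots$ on successive sets, and multiply the vectors in \eqref{U3} and \eqref{V3} by $\sqrt{60}$. The resulting blocking satisfies $s(u')\le\frac{60}{64}+15\e<1$ and $\|v'_m\|^2\ge\frac{60}{32}(1-\e)b>\frac32b$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{dom}]
The result is trivial if some $u_n$ is zero. Otherwise rescale both sequences so that $s(u)<1$, and apply Proposition \ref{gain} $r$ times. Sufficiently late terms of the resulting blocking satisfy $\|u'_m\|\le1$ and $\|v'_m\|^2>(3/2)^rb$, where $b>0$ does not depend on $r$. Take $r$ large and normalize.
\end{proof}

\section{The space of bounded linear operators}

Since $\X$ is reflexive, a bounded sequence in it is weakly null exactly when it is coordinatewise null. Also, an operator on a subspace is compact exactly when it sends weakly null sequences to norm null ones.

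\begin{lem}\label{local}
Let $Z$ be a subspace, $T:Z\to\X$ an operator, and $\lambda>\|T\|$. For a weakly null sequence $(z_n)$ in $Z$, put
\[A_n=\{i:|Tz_n(i)|>\lambda|z_n(i)|\}.\]
Then $\|A_nTz_n\|\to0$.
\end{lem}

\begin{proof}
Otherwise we may assume that $\|A_nTz_n\|>2\delta>0$ for all $n$. Let $0<\eta<\delta$. Passing to a subsequence, we find successive finite intervals $I_n$ with
\[\sum_n\big(\|z_n-I_nz_n\|+\|Tz_n-I_nTz_n\|\big)<\eta.\]
Put $u_n=(I_n\setminus A_n)z_n$ and $v_n=(I_n\cap A_n)Tz_n$, so that $\|v_n\|>\delta$. If $\|\sum c_nv_n\|=1$, then $|c_n|\le1/\delta$ and $\|\sum c_n(I_n\cap A_n)z_n\|\le1/\lambda$. Hence
\[1\le\Big\|T\sum c_nz_n\Big\|+\frac\eta\delta\le\|T\|\Big(\Big\|\sum c_nu_n\Big\|+\frac1\lambda\Big)+(1+\|T\|)\frac\eta\delta.\]
For small $\eta$ this contradicts Theorem \ref{dom}.
\end{proof}

The next proof uses averaging over signs, as in \cite{GM2}.

\begin{proof}[Proof of Theorem \ref{main}(1) and (6)]
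Let $Y=[y_n]_{n\ge1}$ with the $y_n$ disjointly supported, and let $T:Y\to\X$. Put $E_n=\supp y_n$ and $E_0=\N\setminus\bigcup_{n\ge1}E_n$. For signs $\epsilon=(\epsilon_n)_{n\ge0}$, let $U_\epsilon$ multiply the coordinates in $E_n$ by $\epsilon_n$. The projections $P_\pm=(I\pm U_\epsilon)/2$ leave $Y$ invariant.

Let $T_0y$ be the average of $U_\epsilon TU_\epsilon y$ over all choices of signs. Then $\|T_0\|\le\|T\|$ and $T_0y_n=E_nTy_n$. Moreover,
\begin{equation}\label{signs}
T-U_\epsilon TU_\epsilon=2(P_+TP_-+P_-TP_+).
\end{equation}
Let $(z_k)$ be weakly null in $Y$, and choose signs arbitrarily for each $k$. The sequences $(P_\pm z_k)$ are weakly null, so Lemma \ref{local} gives $P_\mp TP_\pm z_k\to0$. Therefore $T-T_0$ is compact.

Put $d(i)=Ty_n(i)/y_n(i)$ for $i\in E_n$, $n\ge1$, and $d(i)=0$ on $E_0$. Then $T_0y=dy$ for all $y\in Y$. Let $A=\{i:|d(i)|>\|T\|+1\}$. Lemma \ref{local} applied to $T_0$ shows that $y\mapsto AT_0y$ is compact. So (1) holds, with $D$ the multiplication by $d1_{\N\setminus A}$.

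For (6), every subspace contains a copy of a block subspace $[y_n]$. By Lemma \ref{local}, every operator from a subspace of $[y_{2n}]$ into $[y_{2n+1}]$ is compact. So these two spaces are totally incomparable.
\end{proof}

For $T:Z\to\X$, let $\beta(T)$ be the supremum of $\limsup\|Tz_n\|$ over the weakly null sequences in the unit ball of $Z$.

\begin{lem}\label{eigen}
There are a scalar $\lambda$ with $|\lambda|=\beta(T)$ and a normalized weakly null sequence $(z_n)$ in $Z$ with $\|Tz_n-\lambda z_n\|\to0$.
\end{lem}

\begin{proof}
We may assume $\beta=\beta(T)>0$. Let $0<\e<\beta$, and take a weakly null sequence $(z_n)$ in the unit ball with $\|Tz_n\|>\beta-\e/2$. By Lemma \ref{local}, after passing to a subsequence there are successive finite intervals $I_n$ and a bounded diagonal operator $D=(d_i)$ with
\[\sum_n\big(\|z_n-I_nz_n\|+\|Tz_n-DI_nz_n\|\big)<\infty.\]
If $A=\{i:|d_i|>\beta-\e\}$, then $\liminf\|AI_nz_n\|>0$. Partition $A$ into finitely many sets on which $d_i$ varies by at most $\e$. For one of these sets $B$, and after passing to a subsequence, the vectors $v_n=BI_nz_n$ have norms bounded away from zero. Let $\mu=d_i$ for some $i\in B$.

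Apply Theorem \ref{dom} to the tails of $(v_n)$ and of $u_n=I_nz_n-v_n$. We obtain successive linear combinations $z'_k$ of the $z_n$, with uniformly bounded coefficients, such that $\|Bz'_k\|\to1$ and $\|z'_k-Bz'_k\|\to0$. They are weakly null, and $\limsup\|Tz'_k-\mu z'_k\|\le\e$. In particular, $\beta-\e<|\mu|\le\beta+\e$. Let $\e\to0$ and diagonalize.
\end{proof}

Passing to a basic subsequence with summable errors, we find a subspace of $Z$ on which $T-\lambda I$ is compact. If $T$ is not compact, then $\lambda\ne0$, so $T$ is not strictly singular. This proves Theorem \ref{main}(2). Applying the lemma to restrictions of $T$, we also obtain the following.

\begin{cor}\label{scalar}
For every $T:Z\to\X$, each subspace of $Z$ has a further subspace on which $T-\lambda I$ is compact for some scalar $\lambda$.
\end{cor}

\begin{proof}[Proof of Theorem \ref{main}(5)]
Let $Z$ be real, $T\in\mathcal L(Z)$ and $\zeta\in\mathbb C\setminus\mathbb R$. Consider the real polynomial $q(t)=(t-\zeta)(t-\bar\zeta)$. If $q(T)$ is not upper semi-Fredholm, then it is compact on some subspace \cite[I, 2.c.4]{LT}. On a further subspace $T-\lambda I$ is compact for some real $\lambda$, and hence so is $q(T)-q(\lambda)I$. This forces $q(\lambda)=0$, which is impossible.

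It follows that the complexification $T_{\mathbb C}-\zeta I$ is upper semi-Fredholm for every non-real $\zeta$. It is invertible for large $|\zeta|$. By continuity of the index,
\begin{equation}\label{fred}
T_{\mathbb C}-\zeta I\text{ is Fredholm of index zero for all }\zeta\notin\mathbb R.
\end{equation}
If $T$ is an isomorphic embedding, then $T_{\mathbb C}$ is upper semi-Fredholm. Letting $\zeta\to0$ shows that it has index zero, so $T$ is onto.
\end{proof}

\begin{rem}\label{wh}
This proof uses only Corollary \ref{scalar} for operators on $Z$. That statement holds in every space which is \emph{tight by support}, meaning that disjointly supported block subspaces are totally incomparable; see \cite[\S6.4]{Wu} and \cite{MP}. The space $\X_{wh}$ is tight by support \cite{ABR}. Hence no subspace of the real space $\X_{wh}$ is isomorphic to a proper subspace of itself. By Theorem \ref{sharp}(b), the complex version does have such subspaces.
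\end{rem}

\begin{proof}[Proof of Theorem \ref{main}(3)]
Let $S,T\in\mathcal L(Z)$. By Corollary \ref{scalar}, every subspace of $Z$ has a further subspace on which both $S$ and $T$ are scalar plus compact. On it $ST-TS$ is compact. Thus $ST-TS$ is strictly singular, as in \cite{Wu}, and by (2) it is compact. So the Calkin algebra is commutative.

The space $Z^*$ is separable and reflexive and has the approximation property, so it has the metric approximation property \cite[I, \S1.e]{LT}. Choose finite rank contractions $P_n$ on $Z$ with $P_n^*\to I$ strongly. For unit vectors $z_n$, the sequence $((I-P_n)z_n)$ is weakly null and bounded by $2$. Hence the essential norm of $T$ is at most $2\beta(T)$. By Lemma \ref{eigen}, $\beta(T)$ is at most the essential spectral radius of $T$.

In the complex case, the Gelfand transform is therefore an isomorphic embedding. In the real case, use the characters of the complexified Calkin algebra. By \eqref{fred} they are real on the real algebra. So the image is a closed unital subalgebra of the real space $C(\Omega)$ which separates points, and the Stone--Weierstrass theorem applies.
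\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(4)]
Renorm $Z$ so that its basis is $1$-unconditional, and write $P_B$ for the coordinate projections of this basis. Let $T_0$ be the diagonal part of $T\in\mathcal L(Z)$, and suppose that $T-T_0$ is not compact. Then its norm on some normalized block sequence $(z_k)$ is bounded away from zero.

Averaging \eqref{signs}, now for this basis, gives sets $B_k$ with
\[\inf_k\|(I-P_{B_k})TP_{B_k}z_k\|>0.\]
Passing to a subsequence, choose successive intervals $I_k\supset\supp z_k$ with $\inf_k\|P_{I_k\setminus B_k}TP_{B_k}z_k\|>0$. For $B=\bigcup_k(B_k\cap I_k)$, the operator
\[(I-P_B)TP_B=(I-P_B)(TP_B-P_BT)\]
is then not compact. This contradicts (3).

Finally, if $T$ is an isomorphic embedding, then $T_0$ is diagonal and upper semi-Fredholm, so it has index zero. Hence $T$ has index zero and is onto.
\end{proof}

\section{The proof of Theorem \ref{sharp}}

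In this section $(e_i)$ is a normalized $1$-unconditional basis of $X$; this can be arranged by renorming.

\subsection*{Part (a)}
Suppose first that $X$ has equivalent normalized block sequences $(a_n)$ and $(b_n)$ which are supported on disjoint sets. On $Z=[a_n]\oplus[b_n]$, define a projection by $Pa_n=a_n+b_n$ and $Pb_n=0$. For any diagonal $D$, the operator $P-D$ is bounded below on $[a_n]$, as one sees from the coordinates in $\bigcup\supp b_n$.

We may therefore assume that there are no such sequences. In particular, $X$ does not contain $c_0$, no subsequence of $(e_i)$ is equivalent to the basis of $\ell_1$, and $(e_{2i})$ is not equivalent to $(e_{2i-1})$. If $X$ has a lower $r$-estimate for some $r<\infty$, we renorm it by
\[\sup\Big\{\Big(\sum_l\|E_lx\|^r\Big)^{1/r}:(E_l)\text{ disjoint}\Big\},\]
so that the estimate holds with constant one.

\begin{lem}\label{graph}
For all $0<\e<1$ and $q\in\N$ there are a finite set $F$, a unit vector $z$ supported in $F$, and finitely supported vectors $(w_i)_{i\in F}$ of norm at most one, such that:
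\begin{enumerate}
\item[(i)] $F$ and $\bigcup_i\supp w_i$ are disjoint subsets of $(q,\infty)$;
\item[(ii)] $\|\sum a'_iw_i\|\le3\|\sum a_iw_i\|$ whenever $|a'_i|\le|a_i|$ for all $i$;
\item[(iii)] $\|Gz\|\le\e+\e\|\sum_{i\in G}z(i)w_i\|$ for all $G\subset F$.
\end{enumerate}
\end{lem}

\begin{proof}
\emph{Case 1: $X$ has a lower $r$-estimate for some $r<\infty$.} One of the maps $e_{2i}\mapsto e_{2i-1}$ and $e_{2i-1}\mapsto e_{2i}$ is unbounded; call it $U$. Choose a finite set $F\subset(q+1,\infty)$ of indices in its domain such that the norm $R$ of $U$ on $[e_i]_{i\in F}$ is large. Let $z$ be a unit vector at which this norm is attained, and put $w_i=Ue_i$. If $\|Gz\|>\e$, then $\|z-Gz\|\le(1-\e^r)^{1/r}$. Hence
\[\|UGz\|\ge R\big(1-(1-\e^r)^{1/r}\big)\ge1/\e\]
for large $R$. This gives (iii).

\emph{Case 2: $X$ has no such estimate.} Then $X$ contains the spaces $\ell_\infty^n$ almost isometrically on disjoint vectors \cite[II, 1.f.12]{LT}. So beyond any finite set $F$ we can find finitely supported $w_i$ of norm at most one with $\|\sum a_iw_i\|\ge\frac13\sum|a_i|$. Put $\delta=\e/3$. It suffices to find a finitely supported unit vector $z$ beyond $q$ with $\|Gz\|\le\e+\delta\|Gz\|_{\ell_1}$ for all $G$.

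Suppose that there is none. Let $\mathcal F$ be the family of all sets $H$ for which some $f$ in the unit ball of $X^*$ satisfies $|f(e_i)|\ge\delta$ on $H$. This family is hereditary and compact in $2^{\N}$. Its members are finite, since no subsequence of $(e_i)$ is equivalent to the basis of $\ell_1$. So $\mathcal F$ is countable.

Given a finitely supported unit vector $z$ beyond $q$, take $G$ with $\|Gz\|>\e+\delta\|Gz\|_{\ell_1}$ and a norming functional $f$ for $Gz$. Then $H=\{i\in G:|f(e_i)|\ge\delta\}$ satisfies $\|Hz\|_{\ell_1}\ge\e$. Consequently
\[\frac\e4\|z\|\le\sup_{H\in\mathcal F}\Big|\sum_{i\in H}z(i)\Big|\le\frac1\delta\|z\|\]
for all finitely supported $z$ beyond $q$. Thus a tail of $X$ embeds in $C(\mathcal F)$. Every subspace of $C(\mathcal F)$ contains $c_0$ \cite{PS}, a contradiction.
\end{proof}

Apply the lemma with $\e=4^{-n}$ to obtain $F_n$, $z_n$ and $(w_i)_{i\in F_n}$, supported in successive intervals. Put $y_i=e_i+2^{-n}w_i$ for $i\in F_n$, and let $Z$ be the closed span of all the $y_i$ and $z_n$. Consider a finite sum $v=\sum a_iy_i+\sum b_nz_n$, and put
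\[B=\Big\|\sum b_nz_n\Big\|,\qquad G_n=\{i\in F_n:|b_nz_n(i)|\le2|a_i|\}.\]
On $F_n\setminus G_n$ we have $|b_nz_n(i)|\le2|v(i)|$. By the lemma,
\[|b_n|\|G_nz_n\|\le4^{-n}|b_n|+6\cdot4^{-n}\Big\|\sum_{i\in F_n}a_iw_i\Big\|\le4^{-n}B+6\cdot2^{-n}\|v\|.\]
Hence $B\le2\|v\|+B/3+6\|v\|$, that is, $B\le12\|v\|$. So $Py_i=0$ and $Pz_n=z_n$ define a bounded projection on $Z$.

Let $D=(d_i)$ be diagonal. Suppose that for infinitely many $n$ there is $i_n\in F_n$ with $|d_{i_n}|\ge1/2$. Then $(y_{i_n})$ is a summable perturbation of $(e_{i_n})$, so $P-D=-D$ is bounded below on the span of a tail of it. Otherwise $|d_i|<1/2$ on $F_n$ for all large $n$, and $P-D=I-D$ is bounded below on the span of a tail of $(z_n)$. In both cases $P-D|_Z$ is not strictly singular. \qed

\subsection*{Part (b)}
We use a series of Wolff \cite{Wo}, in the way Wermer \cite{We} used it for normal operators. By Vitali's theorem, the annulus $\{1/2<|\zeta|<1\}$ is, up to a null set, a disjoint union of discs with centers $\lambda_i$ and radii $r_i$. The mean value property gives
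\[\sum_ir_i^2=\tfrac34,\qquad\sum_ir_i^2\lambda_i^k=0\quad(k\ge1).\]

By Lozanovskii's theorem \cite{Lo}, every finitely supported $a\ge0$ factors as $a=xf$, with the same support and with $\|x\|_X=\|f\|_{X^*}=\|a\|_{\ell_1}^{1/2}$. Cut $(r_i^2)$ into successive finite blocks whose $\ell_1$ norms have summable square roots, and factor each block. This gives $x\in X$ and $f\in X^*$ with $x(i)f(i)=r_i^2$ for all $i$.

The diagonal operator $D=(\lambda_i)$ is invertible on $X$. Let $Z$ be the closed span of $\{D^kx:k\ge0\}$. Then $f(x)=3/4$, while $f$ vanishes on the closed subspace $DZ$. So $Z=\mathbb Cx\oplus DZ$, and $D$ is an isomorphism of $Z$ onto the hyperplane $DZ$. \qed

\section{The proof of Proposition \ref{types}}

We adapt the entropy argument of \cite{OS}; compare also \cite[\S\S2--3]{WZ}.

Let $\varphi(n)=\log_2(n+1)$. Schlumprecht's norm \cite{S} is $\|x\|_S=\sup_{g\in W}g(|x|)$. Here $W$ is the smallest set which contains the coordinate functionals and is closed under the operations
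\[g_1<\dots<g_n\ \longmapsto\ \varphi(n)^{-1}(g_1+\dots+g_n),\qquad n\ge2.\]
Let $\mathcal B$ be the set of finitely supported nonnegative elements of the dual unit ball. It is convex and closed under the same operations.

For a measure $\mu$, put
\[\Lambda(\mu)=\min_{g\in\mathcal B}\Big(-\sum_i\mu(i)\log g(i)\Big).\]
Choose a minimizer $g_\mu$ with the same support as $\mu$, and put $x_\mu=\mu/g_\mu$ on this support. Differentiating along the segment from $g_\mu$ to any $h\in\mathcal B$ gives $h(x_\mu)\le1$. So $\|x_\mu\|_S\le1$.

For $m\ge2$, call $\nu$ \emph{$m$-regular} if it is the average of measures $\mu_1<\dots<\mu_m$ with
\[\Lambda(\nu)\le\frac1m\sum_l\Lambda(\mu_l)+\frac1m.\]

\begin{lem}\label{reg}
For each $m\ge2$ there is $T$ such that, among any $m^T$ successive measures, some consecutive group of at least $m$ has an $m$-regular average.
\end{lem}

\begin{proof}
Choose $T$ with $\log\varphi(m^T)\le T/m$. For $0\le t\le T$, divide the measures into consecutive groups of size $m^t$, and let $a_t$ be the mean value of $\Lambda$ on the averages of these groups. Testing the full average with $\varphi(m^T)^{-1}\sum_\mu g_\mu$ gives $a_T-a_0\le T/m$. So $a_{t+1}-a_t\le1/m$ for some $t<T$. One of the groups of size $m^{t+1}$ then has the required property.
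\end{proof}

To an $m$-regular measure $\nu$ we associate $x=\frac1m\sum_lx_{\mu_l}$ and $g=g_\nu$. Then $\|x\|_S\le1$, and
\begin{equation}\label{fact}
\nu\le2xg\quad\text{outside a set of $\nu$-measure at most }6/m.
\end{equation}
To see this, put $h=\sum_lg_{\mu_l}$ and $r=g/h$ on $\supp\nu$, so that $\nu=xh$. We have $\int r\,d\nu=g(x)\le1$ and $-\int\log r\,d\nu\le1/m$. Hence $\int(r-1-\log r)\,d\nu\le1/m$. The integrand is nonnegative, and exceeds $1/6$ where $r\le1/2$.

Moreover, for $h_1<\dots<h_n$ in $\mathcal B$,
\begin{equation}\label{two}
\sum_lh_l(x)\le2\ \text{ if }n\le m,\qquad\sum_lh_l(x)\le\max\supp\nu\ \text{ for every }n.
\end{equation}
The first bound holds because at most $m+n$ pairs $(h_l,x_{\mu_{l'}})$ have intersecting supports. The second holds because all coordinates involved are at most one.

Consider successive measures $\nu_1,\dots,\nu_n$, where $\nu_s$ is $m_s$-regular with associated vector $x_s$, and put $p_s=\max\supp\nu_s$. Call the sequence \emph{rapid} if $\varphi(m_{s+1})\ge p_s^2$ for $s<n$. In this case $(m_s)$ is increasing. Let $\delta(n)$ be the supremum of $\|\frac1n\sum_sx_s\|_S$ over all rapid sequences of length $n$. The next lemma is a form of the usual estimate for rapidly increasing sequences \cite{S,GM1}.

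\begin{lem}
$\delta(n)\to0$ as $n\to\infty$.
\end{lem}

\begin{proof}
Fix $0<\eta<1$ and $g\in W$, together with a tree of operations producing $g$. Stop on each branch at the first node which either is terminal, or has immediate successors appearing in $g$ with coefficient at most $\eta$. Above the stopping nodes, both the depth and the branching are bounded in terms of $\eta$. So there are at most $R_\eta$ stopping nodes, and their supports are successive.

Discard the at most $2R_\eta$ indices $s$ for which the smallest interval containing $\supp x_s$ contains an endpoint of one of these supports. Any other $x_s$ meets at most one stopping node $\alpha$, and this node is not terminal. Let $n_\alpha$ be its number of successors.

If $n_\alpha\le m_s$, then \eqref{two} gives $g(x_s)\le2\eta$. If $s<n$ and $n_\alpha\ge m_{s+1}$, it gives $g(x_s)\le p_s/\varphi(n_\alpha)\le1/s$. For each $\alpha$ this leaves at most one index $s$. Therefore
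\[g\Big(\frac1n\sum_sx_s\Big)\le2\eta+\frac{3R_\eta+1+\log n}{n}.\qedhere\]
\end{proof}

Put $n_0=1$, and choose $n_k>n_{k-1}$ inductively so that
\[\varphi(n_k)\ge k^2,\qquad 7/n_k\le\e_k/2,\qquad 2\big(k\,n_{k-1}\delta(n_k)\big)^{1/2}\le\e_k/2.\]
Let $\A_k$ consist of the averages of $n_k$ successive measures $\nu_s$, where $\nu_s$ is $m_s$-regular, $m_1\ge n_k$, and $m_{s+1}\ge n_{p_s}$. Such sequences are rapid.

\begin{proof}[Proof of Proposition \ref{types}]
For (ii), choose the sets $B_s$ inductively by Lemma \ref{reg}. Take $m_s\ge n_s$ and, for $s\ge2$, also $m_s\ge n_{p_{s-1}}$. Start each search at an index beyond the preceding set and larger than the number $m_s^T$ given by the lemma. The growth conditions pass to subsequences, so (ii) follows.

For (i), we may assume $j<k$, since the conclusion is symmetric under taking complements. Let $\pi\in\A_j$ be the average of $(\nu_s)$, with associated data $(m_s,x_s,g_s)$. Put $x=n_j^{-1}\sum_sx_s$ and $h=\sum_sg_s$. Define $x'$ and $h'$ in the same way for $\pi'\in\A_k$. By \eqref{fact}, there are sets $U$ and $U'$ with $\pi(U)\le6/n_j$ and $\pi'(U')\le6/n_k$ such that
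\[\pi\le2xh\ \text{ off }U,\qquad\pi'\le2x'h'\ \text{ off }U'.\]

If some $m_s$ is less than $n_k$, add to $U$ the support of the last such $\nu_s$. Then $\pi(U)\le7/n_j$. For each earlier $s$ we have $n_{p_s}\le m_{s+1}<n_k$, so $p_s<k$, and \eqref{two} gives $h'(x_s)\le k$. For each $s$ with $m_s\ge n_k$, it gives $h'(x_s)\le2\le k$. Thus $h'((\N\setminus U)x)\le k$. Also $h(x')\le n_j\delta(n_k)$. By the Cauchy--Schwarz inequality,
\begin{align*}
\sum_{i\notin U\cup U'}\min\{\pi(i),\pi'(i)\}
&\le2\sum_{i\notin U}\big(x(i)h'(i)\big)^{1/2}\big(x'(i)h(i)\big)^{1/2}\\
&\le2\big(kn_j\delta(n_k)\big)^{1/2}\le\e_k/2.
\end{align*}
The set $G=U\cup\{i\notin U':\pi(i)\le\pi'(i)\}$ therefore satisfies
\[\pi(G)\le7/n_j+\e_k/2\le\e_j,\qquad\pi'(\N\setminus G)\le6/n_k+\e_k/2\le\e_k.\qedhere\]
\end{proof}

\end{document}
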